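\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\fS}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bYt}{\widetilde{\mathbf Y}}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bU}{\mathbf U}
\newcommand{\Sym}{\mathrm{Sym}_+(n)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of the rate of a varifold estimator]{A short proof of the convergence rate of a varifold estimator for data sampled on a piecewise H\"older set}
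\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Varifold, geometric inference, kernel estimator, bounded Lipschitz distance.}
\subjclass[2020]{49Q15; 62G05}

\begin{document}

\begin{abstract}
Boricaud and Buet showed that the varifold of a $d$--dimensional piecewise $\mathrm C^{1,a}$ set, sampled according to a law $\mu$ with piecewise $\mathrm C^{0,b}$ density, can be estimated at the mean rate $N^{-c/(d+2c)}$ in bounded Lipschitz distance, where $c=\min(a,b)$. We give a short and self-contained proof for the same estimators. One identity, which comes from the symmetry of the kernel, reduces the theorem to pointwise bias and variance bounds. No chaining, partition or covering number is needed. The conclusion is also sharper: in any open set $D$, the mean error is at most a constant times $\mu(D)N^{-c/(d+2c)}$, with no extra term for the singular set.
\end{abstract}

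\maketitle

\section{Introduction}

A basic problem of geometric inference is to recover a $d$--dimensional shape $S\subset\R^n$ from independent points $X_1,\dots,X_N$ of law $\mu=\theta\,\cH^d_{|S}$, that is, from the measure
\[
\mu_N=\frac1N\sum_{i=1}^N\delta_{X_i}\,.
\]
For smooth submanifolds with reach bounded below, rates are known for the tangent spaces \cite{AL}, for the density $\theta$ \cite{BH} and for the volume measure $\nu=\cH^d_{|S}$ \cite{Div22}. Boricaud and Buet \cite{BB} allow $S$ to have boundaries, corners and crossings. They estimate volume and tangent spaces together, in the form of the varifold
\[
W_S=\nu\otimes\delta_{\Pi_x}\,,
\]
where $\Pi_x$ is the orthogonal projector onto $T_xS$. This note gives a simpler proof of their main theorem.

\subsection{Convergence of the varifold estimator}

\subsubsection*{The theorem of Boricaud and Buet.}
Suppose that $S$ is $\mathrm C^{1,a}$ and $\theta$ is $\mathrm C^{0,b}$ away from a singular set $\fS=\fS_0\cup\dots\cup\fS_{d-1}$, where $\fS_l$ has dimension $l$. The precise assumptions involve constants $C$ and $R$ and are listed in Section~\ref{secClass}. Put
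\begin{equation}\label{eqDelta}
c=\min(a,b)\quad\text{and}\quad \delta=N^{-\frac1{d+2c}}\,,\qquad\text{so that}\quad (N\delta^d)^{-1/2}=\delta^c\,.
\end{equation}
The estimator $\widehat\nu$ of $\nu$ weights each sample point by the inverse of a kernel density estimate of bandwidth $\delta$. Attaching a local covariance matrix to each point gives an estimator $\widehat W$ of $W_S$, and rounding these matrices to projectors gives a varifold $\widehat V$. Let $\mathcal E(D)$ be the largest of the three mean errors for the bounded Lipschitz distance localized in $D$. Theorem~7.4 of \cite{BB} states that if $\delta\le R/(20C)$, then
\begin{align}
\mathcal E(D)&\le M\mu(D^{\delta})\,\delta^c+M\sum_{l=0}^{d-1}\delta^{d-l}\,\cH^l\big(\fS_l\cap D^{20C\delta}\big)
&&\text{for bounded open sets }D,\label{eqBB1}\\
\mathcal E(B)&\le M\mu(B)\Big(\delta^c+\sum_{l=0}^{d-1}\xi_l\,(\delta/R_B)^{d-l}\Big)
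&&\text{for balls $B$ of radius }R_B\le R/3.\label{eqBB2}
\end{align}
Here $D^\rho$ is the $\rho$--neighbourhood of $D$, the numbers $\xi_l\in\{0,1\}$ record whether $B$ is close to the singular set, and $M$ is uniform over the regularity class.

\subsubsection*{Main result.}
We show in Theorem~\ref{thmMain} that, as soon as $\delta\le R$,
\begin{equation}\label{eqIntro}
\mathcal E(D)\le M\mu(D)\,\delta^c\qquad\text{for every open set }D\subset\R^n .
\end{equation}
This contains both \eqref{eqBB1} and \eqref{eqBB2}. For $D=\R^n$, it is the uniform rate $N^{-c/(d+2c)}$.

\subsubsection*{Strategy of the proof.}
Testing the estimator and $W_S$ against the same function gives two integrals $\int\widehat g\,d\mu_N$ and $\int g\,d\mu$. The function $g$ is built from the true density and tangent plane, and $\widehat g$ from their estimates. The kernel $k_\delta$ of the density estimator is even, hence
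\[
\int\widehat g\,d\mu_N-\int g\,d\mu
=\int(\widehat g-g)\,d\mu_N+\int\big(g-k_\delta*(g\nu)\big)\,d\mu_N+\int g\,(k_\delta*\mu_N-\theta)\,d\nu\,.
\]
The first and third integrands are controlled by pointwise estimation errors, and the second is a smoothing bias. Away from $\fS$, all three have mean size $\delta^c$, uniformly in the test function. We can therefore take absolute values inside the integrals, and no supremum of an empirical process is left to estimate.

\subsection{Comments and related work}

\subsubsection*{Comparison with the original proof.}
The proof in \cite{BB} adapts Dudley's chaining argument \cite{Dud} to random test functions. It uses packing bounds, nested partitions at all scales between $N^{-1/d}$ and $\delta$, discrepancy estimates on these partitions, and mean continuity estimates for the estimators. It then separates three cases according to the sign of $c-d/2$, and passes through intermediate regularized measures. The identity above replaces all of this. Scales below $\delta$ play no role, because the pointwise error is already $\delta^c$. Even a single partition at scale $\delta$ is superfluous, because the error of the density estimator already measures the discrepancy between $\mu_N$ and $\mu$ at that scale.

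The sharper form \eqref{eqIntro} comes from the fact that a Lipschitz test function supported in $D$ is small near $\partial D$. It spares us a separate argument for balls.

\subsubsection*{Origin of the ingredients.}
The model and the estimators are those of \cite{BB}. So are the pointwise bounds of Lemmas~\ref{lemBias} and~\ref{lemPointwise}, which we reprove along the same lines (see Sections~3.2, 5.1, 6.2 and~6.4 there, and \cite{BH} for the density). Bounding a transport distance by first smoothing the empirical measure is a classical device, used for instance by Horowitz and Karandikar \cite{HK}. Divol \cite{Div21} uses it on the flat torus precisely to avoid dyadic partitions. Our identity is a dual form of this device, in which the kernel need not preserve mass on $S$. Lemma~\ref{lemTube} is a weighted variant of \cite[Lemma~6.7]{BB}, obtained by the usual averaging over Whitney-type balls.

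\subsubsection*{Oriented point clouds.}
Eto and Isobe \cite{EI} have recently applied the weights of \cite{BB}, computed from the cloud itself, to finite unions of $\mathrm C^{1,a}$ hypersurfaces, and they prove a rate for the resulting weight measure. In their model the normals are part of the data, whereas here the tangent planes must be estimated and the codimension is arbitrary. We have not compared our argument with the details of their proof, and we claim no priority for the observation that sample splitting can be dropped (Proposition~\ref{propNoSplit}).

\subsection{Organisation of the paper}
Section~\ref{secFramework} contains the assumptions and the definitions. Section~\ref{secEstimates} proves the pointwise bounds and a bound near the singular set. Section~\ref{secMain} states and proves the main result.

\section*{Notations}
The integers $1\le d\le n$ and the exponents $a,b\in(0,1]$ are fixed, and $c,\delta$ are given by \eqref{eqDelta}.
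\begin{itemize}
\item $B(x,r)$ is the open ball, and $A^\rho=\{x:\dist(x,A)<\rho\}$, with $\dist(x,\emptyset)=+\infty$.
\item $\cH^l$ denotes Hausdorff measure, and $\omega_d$ is the volume of the unit ball of $\R^d$.
\item $\Sym$ is the cone of positive semi-definite $n\times n$ matrices, $\|\cdot\|$ is the operator norm (the absolute value for scalars), and $\Pi_T$ is the orthogonal projector onto a subspace $T$.
\item For a scalar or matrix valued kernel $\kappa$, we write $\kappa_\delta=\delta^{-d}\kappa(\cdot/\delta)$ and $\kappa_\delta*\lambda(x)=\int\kappa_\delta(x-y)\,d\lambda(y)$.
\item $\lambda\otimes\delta_{A(x)}$ is the image of the measure $\lambda$ under $x\mapsto(x,A(x))$.
\end{itemize}

\section{Statistical framework}\label{secFramework}

We first describe the laws under consideration, and then the estimators and the loss.

\subsection{The regularity class}\label{secClass}
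Fix $C_0,C\ge1$, $0<R<1$ and $0<\theta_{min}\le\theta_{max}<\infty$. Let $S\subset\R^n$ be compact, let $\nu=\cH^d_{|S}$, and let $\mu=\theta\nu$ be a probability measure. We assume the following, for some set $\fS\subset S$.
\begin{enumerate}[label=$(A_{\arabic*})$]
\item\label{A1} We have $\theta_{min}\le\theta\le\theta_{max}$ on $S$, and $C_0^{-1}r^d\le\nu(B(x,r))\le C_0r^d$ for $x\in S$ and $0<r\le\diam S$.
\item\label{A2} The set $\fS$ is a union of at most $2d$ closed sets $E$. For each of them there is $l\in\{0,\dots,d-1\}$ such that $C^{-1}r^l\le\cH^l(E\cap B(z,r))\le Cr^l$ for $z\in E$ and $0<r\le R$.
\item\label{A3} If $0<r\le R$ and $x\in S\setminus\fS^{Cr}$, there are a $d$--dimensional subspace $T$, an open neighbourhood $U$ of $0$ in $T$ and a $\mathrm C^1$ map $u:U\to T^\perp$, with $u(0)=0$ and $Du(0)=0$, such that
\[
S\cap B(x,r)=\{x+z+u(z):z\in U\}\quad\text{and}\quad\|Du(z)-Du(z')\|\le C|z-z'|^a\ \text{ on }U .
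\]
\item\label{A4} For the same $r$ and $x$, we have $|\theta(y)-\theta(y')|\le C|y-y'|^b$ on $S\cap B(x,r)$.
\end{enumerate}
Every law satisfying the hypotheses $(H_1)$--$(H_7)$ of \cite{BB} satisfies these assumptions. One takes for $\fS$ the union of the singular sets of $S$ and of $\theta$, and truncates $\theta$ on a null set if needed.

By \ref{A2}, each $E$ has finite $\cH^l$ measure, so $\nu(\fS)=0$. By \ref{A3}, $S\setminus\fS$ is a $\mathrm C^1$ submanifold. We set $\Pi_x=\Pi_{T_xS}$ there, and let $\Pi_x$ be a fixed projector of rank $d$ on $\fS$.

\subsection{Kernel estimators and loss}
Let $\eta,\varphi:\R\to\R_+$ be even, nonzero Lipschitz functions supported in $(-1,1)$. For $z\in\R^n$, set
\[
k(z)=\frac{\eta(|z|)}{d\,\omega_d\int_0^1\eta(t)t^{d-1}dt}\,,\qquad
\psi(z)=\frac{\varphi(|z|)\;z\otimes z}{\omega_d\int_0^1\varphi(t)t^{d+1}dt}\,.
\]
Both kernels are even and Lipschitz, and vanish outside $B(0,1)$. For every $d$--dimensional subspace $T$,
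\begin{equation}\label{eqNormal}
\int_Tk\,d\cH^d=1\quad\text{and}\quad\int_T\psi\,d\cH^d=\Pi_T\,.
\end{equation}
Indeed, the second integral is a multiple of $\Pi_T$ by symmetry, and polar coordinates give the first integral and the trace of the second.

As in \cite{BB}, we fix $0<\tau\le\theta_{min}$ and truncate the function $1/t$:
\[
\Phi(t)=0\ \text{ on }[0,\tfrac\tau2],\qquad \Phi(t)=\frac2\tau-\frac1t\ \text{ on }[\tfrac\tau2,\tau],\qquad\Phi(t)=\frac1t\ \text{ on }[\tau,\infty).
\]
Then $\Phi$ is bounded and Lipschitz, and $\Phi(\theta)=1/\theta$ on $S$.

Let $\bX,\bY,\bYt,\bZ$ be four independent i.i.d.\ samples of size $N$ and law $\mu$. If $\bU$ is one of them, $\mu_N^{\bU}$ denotes its empirical measure. Define
\[
\theta^{\bU}=k_\delta*\mu_N^{\bU},\qquad\Sigma=\psi_\delta*\mu_N^{\bZ},\qquad\sigma=\Phi(\theta^{\bYt})\,\Sigma\,.
\]
Let $\pi(x)$ be the projector onto the span of $d$ orthonormal eigenvectors of $\sigma(x)$ associated with its $d$ largest eigenvalues, ties being broken in any measurable way. The estimators of \cite[Section~7]{BB} are
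\[
\widehat\nu=\Phi(\theta^{\bY})\,\mu_N^{\bX},\qquad\widehat W=\widehat\nu\otimes\delta_{\sigma(x)},\qquad\widehat V=\widehat\nu\otimes\delta_{\pi(x)}\,.
\]

\begin{definition}[Localized loss]
Let $D\subset\R^n$ be open. For finite measures $\lambda_1,\lambda_2$ on $\R^n$ (resp.\ on $\R^n\times\Sym$), $\beta_D(\lambda_1,\lambda_2)$ is the supremum of $|\int f\,d\lambda_1-\int f\,d\lambda_2|$ over the $1$--Lipschitz functions $f$ with $|f|\le1$ and compact support in $D$ (resp.\ in $D\times\Sym$).
\end{definition}

\begin{remark}[Constant $M$]\label{remM}
The letter $M$ denotes constants depending only on $d,n,C_0,C,R,\theta_{min},\theta_{max},\eta,\varphi$ and $\tau$. We have
\begin{equation}\label{eqAhlfors}
M^{-1}r^d\le\nu(B(x,r))\le Mr^d\qquad\text{for }x\in S\text{ and }0<r\le1 .
\end{equation}
For $r\le\diam S$, this is \ref{A1}. For larger $r$, the mass equals $\nu(S)\in[\theta_{max}^{-1},\theta_{min}^{-1}]$, so it suffices to know that $\diam S\ge M^{-1}$. This holds because $S$ lies in at most $3^n$ balls of radius $\diam S$ centred on $S$, whence $\nu(S)\le3^nC_0(\diam S)^d$.
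\end{remark}

\section{Estimates away from and near the singular set}\label{secEstimates}

From now on $\delta\le R$, and we call a point \emph{regular} if it belongs to $S\setminus\fS^{C\delta}$. Section~\ref{secRegular} bounds the estimation errors at regular points. Section~\ref{secTube} shows that the other points carry little weight.

\subsection{Bias and variance at regular points}\label{secRegular}
For $\kappa\in\{k,\psi\}$, \eqref{eqAhlfors} gives
\begin{equation}\label{eqMass}
\|\kappa_\delta\|\le M\delta^{-d}\quad\text{and}\quad\int\|\kappa_\delta(x-y)\|\,d\nu(y)\le M\quad\text{for all }x\in S .
\end{equation}
We state the bias bound for a general function $h$, since it will serve both for the density and for test functions.

\begin{lemma}\label{lemBias}
Let $x$ be regular.
\begin{enumerate}[$(i)$]
\item For $y\in S\cap B(x,\delta)$, we have $\|\Pi_y-\Pi_x\|\le M\delta^a$.
\item For $\kappa\in\{k,\psi\}$ and every bounded Borel function $h:S\to\R$,
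\[
\Big\|\kappa_\delta*(h\nu)(x)-h(x)\int_{T_xS}\kappa\,d\cH^d\Big\|\le M\Big(|h(x)|\,\delta^a+\sup_{y\in S\cap B(x,\delta)}|h(y)-h(x)|\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T=T_xS$, $T_r=T\cap B(0,r)$, $S'=(S-x)/\delta$ and $s=C\delta^a\le C$. By \ref{A3}, $S'\cap B(0,1)$ is the graph of a $\mathrm C^1$ map $v:U'\to T^\perp$, where $U'\subset T_1$ is open in $T$, $v(0)=0$ and $\|Dv\|\le s$.

$(i)$ The plane $T_yS$ is the graph of a linear map $T\to T^\perp$ of norm at most $s$. Every unit vector of either plane is thus within distance $s$ of the other plane. Hence $\Pi_x-\Pi_y=\Pi_x(I-\Pi_y)-(I-\Pi_x)\Pi_y$ has norm at most $2s$.

$(ii)$ By \eqref{eqMass}, replacing $h$ with the constant $h(x)$ costs at most $M\sup|h(y)-h(x)|$. We may therefore take $h=1$. The area formula for graphs \cite[Theorem~2.71]{AFP} gives
\begin{equation}\label{eqArea}
\kappa_\delta*\nu(x)=\int_{S'}\kappa\,d\cH^d=\int_{U'}\kappa(z+v(z))\,J(z)\,dz,\qquad J=\sqrt{\det(I+Dv^{\top}Dv)}\,,
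\end{equation}
and $1\le J\le(1+s)^d\le1+Ms$.

Let $z_0$ be a point of $T\setminus U'$ of least norm, and let $r=|z_0|\in(0,1]$. Then $T_r\subset U'$, and $v$ is $s$--Lipschitz on $T_r$. As $t\uparrow1$, the point $tz_0+v(tz_0)$ tends to a point $p$ of the closed set $S'$, with $|p|\le(1+s)r$. Since $\Pi_Tp=z_0\notin U'$, we have $|p|\ge1$. Therefore $1-r\le s$.

On $T_r$ we have $|v|\le s$, so the last integrand in \eqref{eqArea} differs from $\kappa(z)$ by at most $Ms$. Both functions are bounded by $M$, and the annulus $T_1\setminus T_r$ has measure at most $d\omega_ds$. Hence \eqref{eqArea} differs from $\int_T\kappa\,d\cH^d$ by at most $Ms$.
\end{proof}

\begin{lemma}\label{lemPointwise}
Let $x$ be regular and let $\bU$ be one of the four samples. Each of the quantities
\[
|\theta^{\bU}(x)-\theta(x)|,\qquad\|\Sigma(x)-\theta(x)\Pi_x\|,\qquad\|\sigma(x)-\Pi_x\|,\qquad\|\pi(x)-\Pi_x\|
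\]
has expectation at most $M\delta^c$.
\end{lemma}

\begin{proof}
For $\kappa\in\{k,\psi\}$, $\kappa_\delta*\mu_N^{\bU}(x)$ is an average of $N$ i.i.d.\ variables with mean $\kappa_\delta*(\theta\nu)(x)$. By \eqref{eqMass}, each of its entries has variance at most $M/(N\delta^d)=M\delta^{2c}$. By Lemma~\ref{lemBias}$(ii)$ with $h=\theta$, together with \ref{A4} and \eqref{eqNormal}, the mean is within $M\delta^c$ of $\theta(x)$ if $\kappa=k$, and of $\theta(x)\Pi_x$ if $\kappa=\psi$. This proves the first two bounds. The third follows from the equality, at the point $x$,
\begin{equation}\label{eqSigma}
\sigma-\Pi_x=\Phi(\theta^{\bYt})\,(\Sigma-\theta\,\Pi_x)+\big(\Phi(\theta^{\bYt})-\Phi(\theta)\big)\,\theta\,\Pi_x\,.
\end{equation}
Finally, Weyl's inequality \cite[Corollary~III.2.6]{Bha} says that the ordered eigenvalues of symmetric matrices satisfy $|\lambda_j(A)-\lambda_j(A')|\le\|A-A'\|$. By the definition of $\pi$, we get $\|\sigma-\pi\|=\max_j|\lambda_j(\sigma)-\lambda_j(\Pi_x)|\le\|\sigma-\Pi_x\|$. Thus
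\begin{equation}\label{eqPi}
\|\pi(x)-\Pi_x\|\le2\|\sigma(x)-\Pi_x\|\,,
\end{equation}
which gives the last bound.
\end{proof}

\subsection{A weighted bound near the singular set}\label{secTube}
Given an open set $D$, let
\[
w(x)=\min\big(R/6,\ \dist(x,\R^n\setminus D)\big).
\]
This function is $1$--Lipschitz, positive on $D$ and zero elsewhere. Up to a constant, it dominates all the test functions of $\beta_D$.

\begin{lemma}\label{lemTube}
For every $\rho>0$, we have $\displaystyle\int_{\fS^\rho}w\,d\nu\le M\rho\,\nu(D)$.
\end{lemma}

\begin{proof}
It suffices to treat one of the sets $E$ of \ref{A2}, of dimension $l\le d-1$. We first check that
\begin{equation}\label{eqTube}
\nu(E^\rho\cap B(y,t))\le M\rho\,t^{d-1}\qquad\text{for }y\in S\text{ and }0<t\le R/6 .
\end{equation}
For $t\le\rho$, this follows from \eqref{eqAhlfors}. Let $\rho<t$. If $x\in E^\rho$, then $B(x,2\rho)$ contains a ball of radius $\rho$ centred on $E$, so $C^{-1}\rho^l\le\cH^l(E\cap B(x,2\rho))$. Integrating over $x\in E^\rho\cap B(y,t)$ and using Fubini's theorem, we get
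\[
C^{-1}\rho^l\,\nu(E^\rho\cap B(y,t))\le\int_{E\cap B(y,3t)}\nu(B(z,2\rho))\,d\cH^l(z)\le M\rho^d\,t^l ,
\]
because $E\cap B(y,3t)$ is empty or lies in a ball of radius $6t\le R$ centred on $E$. Since $\rho^{d-l}t^l\le\rho\,t^{d-1}$, this proves \eqref{eqTube}.

Now let $x\in S\cap D$. If $|x-y|<w(x)/2$, then $|x-y|<w(y)<2w(x)$, and in particular $y\in D$. By \eqref{eqAhlfors},
\[
w(x)\le M\,w(x)^{1-d}\,\nu\big(B(x,w(x)/2)\big)\le M\int_D\one_{\{|x-y|<w(y)\}}\,w(y)^{1-d}\,d\nu(y)\,.
\]
We integrate over $x\in E^\rho\cap D$ and apply \eqref{eqTube} with $t=w(y)$:
\[
\int_{E^\rho}w\,d\nu\le M\int_Dw(y)^{1-d}\,\nu\big(E^\rho\cap B(y,w(y))\big)\,d\nu(y)\le M\rho\,\nu(D)\,.\qedhere
\]
\end{proof}

\section{Mean convergence rate of the measure and varifold estimators}\label{secMain}

We now insert the three lemmas into the identity of the introduction. The three estimators are treated together.

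\begin{theorem}\label{thmMain}
Assume \ref{A1}--\ref{A4}, let $c=\min(a,b)$, and suppose that $\delta=N^{-1/(d+2c)}\le R$. Then, for every open set $D\subset\R^n$,
\[
\max\Big\{\E\big[\beta_D(\widehat\nu,\nu)\big],\ \E\big[\beta_D(\widehat W,W_S)\big],\ \E\big[\beta_D(\widehat V,W_S)\big]\Big\}\le M\,\mu(D)\,N^{-\frac c{d+2c}}\,,
\]
with $M$ as in Remark~\ref{remM}. In particular, \eqref{eqBB1} and \eqref{eqBB2} hold.
\end{theorem}

\begin{proof}
Consider all functions $f:\R^n\times\Sym\to[-1,1]$ that vanish for $x\notin D$ and satisfy
\[
|f(x,A)-f(y,A')|\le|x-y|+\|A-A'\|\,.
\]
They include the test functions of $\beta_D$ on $\R^n\times\Sym$, and also those on $\R^n$, seen as functions that do not depend on $A$. Let $\widehat A$ be either $\sigma$ or $\pi$, and define on $S$
\[
g(x)=f(x,\Pi_x)\,\Phi(\theta(x)),\qquad\widehat g(x)=f(x,\widehat A(x))\,\Phi(\theta^{\bY}(x))\,.
\]
Each of the three distances is at most $\sup_f|\int\widehat g\,d\mu_N^{\bX}-\int g\,d\mu|$ for one of the two choices of $\widehat A$. Moreover $|f(x,A)|\le\min(1,\dist(x,\R^n\setminus D))$, so
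\begin{equation}\label{eqEnvelope}
|g|+|\widehat g|\le Mw\,.
\end{equation}
Since $k$ is even, $\int k_\delta*(g\nu)\,d\mu_N^{\bX}=\int g\,\theta^{\bX}d\nu$. Therefore
\[
\int\widehat g\,d\mu_N^{\bX}-\int g\,d\mu
=\underbrace{\int(\widehat g-g)\,d\mu_N^{\bX}}_{I_1}
+\underbrace{\int\big(g-k_\delta*(g\nu)\big)\,d\mu_N^{\bX}}_{I_2}
+\underbrace{\int g\,(\theta^{\bX}-\theta)\,d\nu}_{I_3}\,.
\]
We compare each integrand with the function $e=\delta^c\one_D+w\one_{\fS^{C\delta}}$. Note that $w\le e$ on $S$, except possibly at the regular points of $D$, where $e=\delta^c$. As $\mu$ and $\nu$ are comparable and $\delta\le\delta^c$, Lemma~\ref{lemTube} gives
\[
\int e\,d\mu\le M\delta^c\mu(D)\,.
\]
It thus suffices to prove that $\E[\sup_f|I_j|]\le M\int e\,d\mu$ for $j=1,2,3$.

\smallskip
\noindent{\bf Step 1: the term $I_1$.}
Let $\Delta(x)=|\theta^{\bY}(x)-\theta(x)|+\|\widehat A(x)-\Pi_x\|$. Since $f$ and $\Phi$ are bounded and Lipschitz, and by \eqref{eqEnvelope}, we have $|\widehat g-g|\le M\min(w,\Delta)$ for every $f$. Furthermore $\E[\min(w(x),\Delta(x))]\le Me(x)$ on $S$, by Lemma~\ref{lemPointwise} at the regular points of $D$ and by $w\le e$ elsewhere. As $\Delta$ is independent of $\bX$,
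\[
\E\Big[\sup_f|I_1|\Big]\le M\int\E\big[\min(w(x),\Delta(x))\big]\,d\mu(x)\le M\int e\,d\mu\,.
\]

\smallskip
\noindent{\bf Step 2: the term $I_2$.}
Let $x$ be a regular point of $D$. By Lemma~\ref{lemBias}$(i)$ and \ref{A4}, $|g(y)-g(x)|\le M\delta^c$ for $y\in S\cap B(x,\delta)$. Lemma~\ref{lemBias}$(ii)$ with $h=g$ then gives $|g(x)-k_\delta*(g\nu)(x)|\le M\delta^c=Me(x)$.

At any other point $x\in S$ we have $w(x)\le e(x)$. Hence \eqref{eqEnvelope} gives $|g(x)|\le Me(x)$ and, since $w$ is $1$--Lipschitz and vanishes outside $D$, $|g|\le M(e(x)+\delta\one_D)$ on $S\cap B(x,\delta)$. Using \eqref{eqMass}, we obtain in both cases
\[
|g-k_\delta*(g\nu)|\le Me+M\delta\;k_\delta*(\one_D\nu)\qquad\text{on }S .
\]
The right-hand side depends neither on $f$ nor on the samples, and $\int k_\delta*(\one_D\nu)\,d\mu=\int_Dk_\delta*\mu\,d\nu\le M\mu(D)$ by \eqref{eqMass}. Therefore
\[
\E\Big[\sup_f|I_2|\Big]\le M\int e\,d\mu+M\delta\,\mu(D)\le M\int e\,d\mu\,.
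\]

\smallskip
\noindent{\bf Step 3: the term $I_3$.}
At regular points, $\E|\theta^{\bX}(x)-\theta(x)|\le M\delta^c$ by Lemma~\ref{lemPointwise}. At any point of $S$, this expectation is at most $k_\delta*\mu(x)+\theta(x)\le M$. By \eqref{eqEnvelope},
\[
\E\Big[\sup_f|I_3|\Big]\le M\int w\;\E|\theta^{\bX}-\theta|\,d\nu\le M\int e\,d\mu\,.\qedhere
\]
\end{proof}

We close with a by-product: the same rate holds for the estimators built from one sample, which are denoted by $\nu_{\delta,N}$, $W_{\delta,\delta,N}$ and $V_{\delta,\delta,N}$ in \cite{BB}.

\begin{proposition}\label{propNoSplit}
Theorem~\ref{thmMain} remains true if $\bY=\bYt=\bZ=\bX$.
\end{proposition}

\begin{proof}
The independence of the four samples was used only in Step~1, to bound $\E[\min(w(X_i),\Delta(X_i))]$ for each $i$. By \eqref{eqSigma} and \eqref{eqPi}, which hold at all points of $S$, we have $\Delta\le M\Gamma$, where
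\[
\Gamma(x)=|\theta^{\bX}(x)-\theta(x)|+\|\Sigma(x)-\theta(x)\Pi_x\|\,.
\]
Let $\Gamma_i$ be obtained from $\Gamma$ by replacing $X_i$ with a new independent point of law $\mu$. By \eqref{eqMass}, $\Gamma\le\Gamma_i+M/(N\delta^d)\le\Gamma_i+M\delta^c$. This last function is independent of $X_i$, and has expectation at most $M\delta^c$ at regular points by Lemma~\ref{lemPointwise}. Step~1 applies with this function in place of $\Delta$.
\end{proof}

\end{document}
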